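\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cs}{\mathsf C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Global persistence of many concentrated vortices]
{Global Persistence of Arbitrarily Many Concentrated Vortices in a Bounded Domain}
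\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76B47; Secondary 35Q31, 35B35}
\keywords{2D Euler equation, concentrated vorticity, same-sign vortices,
Kirchhoff--Routh function, nonlinear stability}

\begin{document}

\begin{abstract}
We consider concentrated vortices for the Euler equation in a bounded planar
domain. Cao and Wang showed that one nearly radial vortex, or two of opposite
signs, persists for all time near a strict local minimum point of the
Kirchhoff--Routh function. We prove this for any number of vortices with any
signs, provided that in each same-sign pair the weaker vortex has a
sufficiently smaller core. The condition is explicit. For power-law core
sizes it is exactly the condition under which energy obstructs the transfer
of circulation from one vortex to another. Under the same condition we obtain
nonlinearly stable steady flows with any number of concentrated vortices.
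Near radiality can be relaxed to the requirement that the rearrangement
deficit fit inside the trapping well. In the cases treated by Cao and Wang,
we reduce the error in the all-time estimate from $\e$ to the optimal $\e^4$.
For one initially radial vortex we determine the exact order of its
deformation in terms of the Riemann map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{The Euler equation and the Kirchhoff--Routh function}

Throughout, $D\subset\R^2$ is a smooth, bounded, simply connected domain. We
study
\begin{equation}\label{euler}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad
 u=\nabla^\perp(-\Delta)^{-1}\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and $-\Delta$ carries the
Dirichlet condition. Its Green function is
\[
 G(x,y)=\Gamma(x-y)-h(x,y),\qquad \Gamma(z)=\frac1{2\pi}\ln\frac1{|z|}.
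\]
The function $h$ is symmetric, smooth in $D\times D$, and harmonic in each
variable. The maximum principle gives
\begin{equation}\label{green}
 h(x,y)\ge-\frac1{2\pi}\ln\diam D,\qquad
 0<G(x,y)\le\frac1{2\pi}\ln\frac{\diam D}{|x-y|}.
\end{equation}

For $\omega_0\in L^\infty(D)$, equation \eqref{euler} has a unique global
Yudovich solution $\omega_t=\omega_0\circ X_t^{-1}$, where the flow $X_t$
preserves measure. For each $\zeta\in L^\infty(D)$, the map
$t\mapsto\zeta\circ X_t^{-1}$ is continuous in $L^p(D)$ for $p<\infty$.
The kinetic energy
\[
 \E(\omega_t)=\frac12\iint_{D\times D}G(x,y)\omega_t(x)\omega_t(y)\dd x\dd y
\]
is constant. See \cite{Yu,MP,Bu05} for these facts.

Fix nonzero circulations $\kappa_1,\dots,\kappa_N$, and put
$k_i=|\kappa_i|$ and $s_i=\operatorname{sgn}\kappa_i$. Let
$\Lambda_N(D)\subset D^N$ be the set of configurations of distinct points.
The Robin function is $H(x)=\frac12h(x,x)$, and the Kirchhoff--Routh function
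is
\[
 W(b)=\sum_{i}\kappa_i^2H(b_i)-\sum_{i<j}\kappa_i\kappa_jG(b_i,b_j),
 \qquad b\in\Lambda_N(D).
\]
Since $W$ is the Hamiltonian of the point-vortex system, point vortices
placed near a strict local minimum point of $W$ never leave its vicinity.

Cao and Wang \cite{CW} proved the analogous statement for nearly radial Euler
vortices when $N=1$, and when $N=2$ and $\kappa_1\kappa_2<0$. They identified
an obstruction for two vortices of one sign: a filament of one may gain
energy by wrapping around the other. Such a pair is present whenever
$N\ge3$. We determine when this exchange is energetically favorable, and we
prove global persistence when it is not.

\subsection{Main results}

Functions on $D$ are extended by zero. For $f\ge0$, let $f^*$ be the
symmetric decreasing rearrangement. As in \cite{CW}, put
\[
 \A(f)=\min_{b\in\R^2}\|f(\cdot+b)-f^*\|_1,
\]
and let $\Cs(f)$ be the set of minimizers, called the optimal centers of $f$.

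We give each vortex its own core size $\e_i$, and write
\[
 \e=\max_i\e_i,\qquad L_i=\ln(1/\e_i),\qquad L=\ln(1/\e).
\]
Fix $M,R>0$. The initial vorticity is $\omega_0=\sum_is_i\zeta_{i,0}$, where
\begin{equation}\label{data}
 0\le\zeta_{i,0}\le M\e_i^{-2},\qquad \int\zeta_{i,0}=k_i,\qquad
 \supp\zeta_{i,0}\subset B_{R\e_i}(a_i),
\end{equation}
and $a=(a_1,\dots,a_N)\in\Lambda_N(D)$. Set
$\zeta_{i,t}=\zeta_{i,0}\circ X_t^{-1}$. For a fixed $\sigma\in(0,1)$, our
\emph{scale condition} is
\begin{equation}\label{scale}
 k_j\min\{L_i,L_j\}\le(1-\sigma)\,k_iL_i
 \qquad\text{whenever } i\ne j\text{ and }\kappa_i\kappa_j>0 .
\end{equation}

\begin{theorem}[Global persistence: $N$ vortices]\label{thm:qual}
Let $N\ge1$, and let $a_*$ be a strict local minimum point of $W$. Consider a
family of data satisfying \eqref{data} and \eqref{scale}, along which
$\e\to0$, $a\to a_*$, and $\A(\zeta_{i,0})\to0$ for each $i$. Then, for each
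$i$,
\[
 \sup_{t\in\R}\A(\zeta_{i,t})\longrightarrow0,\qquad
 \sup_{t\in\R}\ \sup_{b\in\Cs(\zeta_{i,t})}|b-a_{*,i}|\longrightarrow0 .
\]
\end{theorem}

\begin{remark}\label{rk:power}
Condition \eqref{scale} is void for one vortex and for an opposite-sign pair.
Suppose that $\e_i=\delta^{\alpha_i}$, with fixed $\alpha_i>0$ and
$\delta\to0$. Then \eqref{scale} holds for some $\sigma$ if and only if each
same-sign pair can be labeled so that
\begin{equation}\label{power}
 1<\frac{\kappa_j}{\kappa_i}<\frac{\alpha_i}{\alpha_j}.
\end{equation}
Thus any pairwise distinct circulations are allowed, for example with
$\alpha_i=\kappa_i^{-2}$. For all $\kappa_1,\dots,\kappa_N$ there are domains
in which $W$ has a strict local minimum point; see Appendix~\ref{app}.
\end{remark}

The same mechanism yields Lyapunov stability at fixed core sizes.

\begin{theorem}[Stable steady flows with $N$ vortices]\label{thm:steady}
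Let $a_*$ be a strict local minimum point of $W$, and let $1<p<\infty$.
Assume \eqref{scale}. Let $\rho_i=\rho_i^*$ satisfy \eqref{data} with
$a_i=0$. If $\e$ is small enough, there is a nonempty set $\mathcal M$ of
steady solutions of \eqref{euler}, compact in $L^p(D)$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each element has the form $\sum_is_if_i$ with $f_i\ge0$ and
$f_i^*=\rho_i$. As $\e\to0$, uniformly on $\mathcal M$, one has
$\A(f_i)\to0$, and the optimal centers of $f_i$ tend to $a_{*,i}$.
\item For each $\eta>0$ there is $\delta>0$ such that every
$\omega_0\in L^\infty(D)$ with $\dist_{L^p}(\omega_0,\mathcal M)<\delta$
satisfies $\dist_{L^p}(\omega_t,\mathcal M)<\eta$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

The next theorem shows that the scale condition is not a product of lossy
estimates.

\begin{theorem}[Absence of an energy barrier]\label{thm:barrier}
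Let $a$ range over a fixed compact subset of $\Lambda_N(D)$. There are
$C,\e_0>0$ with the following property. Take any data \eqref{data} with
$\e<\e_0$, and suppose that, for some $i\ne j$ with $\kappa_i\kappa_j>0$,
\[
 \Delta:=k_j\min\{L_i,L_j\}-k_iL_i\ge0 .
\]
Then there is an $L^1$-continuous path $\zeta^m$, $0\le m\le k_i/2$, of
rearrangements of $\zeta^0=\zeta_{i,0}$ such that $\zeta^m$ has mass $m$
within distance $o(1)$ of $a_j$ as $\e\to0$. Moreover,
$\omega^m=\omega_0+s_i(\zeta^m-\zeta^0)$ is a rearrangement of $\omega_0$,
and
\[
 \E(\omega^m)\ge\E(\omega_0)-C/L_i\qquad(0\le m\le k_i/2).
\]
If $\Delta\ge C$, the path can be chosen with $\E(\omega^m)=\E(\omega_0)$ for
all $m$.
\end{theorem}

For power-law core sizes, either \eqref{power} holds for all same-sign pairs
or Theorem~\ref{thm:barrier} applies. The latter is always the case for a
same-sign pair with a common core size.

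Our last result concerns one vortex. Let $a_*$ be a critical point of $H$,
and let $n$ be the order of vanishing of $h(\cdot,a_*)-h(a_*,a_*)$ at $a_*$.
Then $n\ge2$. If $T$ maps $D$ conformally onto the unit disk and $T(a_*)=0$,
then $h(z,a_*)=\frac1{2\pi}\ln|T(z)/(z-a_*)|$. Hence $n$ is the least
positive integer with $T^{(n+1)}(a_*)\ne0$. It is finite unless $D$ is a disk
centered at $a_*$, in which case centered radial data are steady.

\begin{theorem}[Exact order of the deformation]\label{thm:rate}
Let $N=1$ and $\kappa_1=\kappa>0$. Let $a_*$ be a nondegenerate local minimum
point of $H$, with $n<\infty$. There are $c,C,\e_0>0$ such that, if $\e<\e_0$
and $\omega_0=\omega_0^*(\cdot-a_*)$ satisfies \eqref{data} with $a=a_*$,
then
\begin{equation}\label{rateup}
 \A(\omega_t)+\sup_{b\in\Cs(\omega_t)}|b-a_*|\le C\e^n\qquad(t\in\R).
\end{equation}
Conversely, for every bounded time interval $J$ with $|J|\ge C\e^2$,
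\begin{equation}\label{ratelow}
 \frac1{|J|}\int_J\A(\omega_t)\dd t\ge c\,\e^n .
\end{equation}
\end{theorem}

Every $n\ge2$ occurs: take $a_*=0$, and let $D$ be the image of the unit disk
under $z+\tau z^{n+1}$, with $\tau>0$ small. The bound corresponding to
\eqref{rateup} in \cite{CW} is $C\e^{1/2}$.

\subsection{Relation to earlier work}

\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Control for all time.} The closest work is \cite{CW}. From it we
take the Lyapunov functional, the use of optimal centers, and the scheme of a
conditional estimate followed by continuation. The use of energy to keep a
vortex concentrated is older; see Turkington \cite{Tu}. Choi, Jeong, and Yao
\cite{CJY} treat nearly radial vortices in the plane under odd--odd symmetry.
The main new ingredient here is the bound for same-sign interactions in
Lemma~\ref{lem:tail}.

\item \emph{Long finite times.} Meyer \cite{Me} confines the supports of any
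number of separated, nearly circular vortices, up to times of order at most
$\e^{-1}|\ln\e|^{-1/2}$. A logarithmic moment bound for small deficits, and a
fourth-order estimate for the change of the deficit over finite times, appear
in that paper. Donati and Iftimie \cite{DI} confine the support of one vortex
for algebraically long times when $T'''(a_*)=0$, that is, when $n\ge3$. Our
estimates hold for all time, but they do not control supports.

\item \emph{Steady flows.} Wang \cite{Wa} proved nonlinear stability of
concentrated steady flows with one vortex or an opposite-sign pair, and left
open the case of more than two vortices. Long, Wang, and Zeng \cite{LWZ}
constructed steady patches with any number of components and unrelated radii,
and studied their linear stability. Theorem~\ref{thm:steady} gives
nonlinearly stable flows for every $N$. It does not cover the flows with a
common core size considered in \cite{Wa}. Its proof combines our barrier with
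Burton's variational method \cite{Bu87,Bu05}.
\end{enumerate}

\subsection{Plan of the paper}

Section~\ref{sec:quant} states the quantitative theorem.
Sections~\ref{sec:single} and~\ref{sec:position} contain the fixed-time
estimates, and Section~\ref{sec:global} extends them to all times.
Theorems~\ref{thm:steady}, \ref{thm:rate}, and~\ref{thm:barrier} are proved
in Sections~\ref{sec:steady}, \ref{sec:rate}, and~\ref{sec:discussion}.
The appendix provides examples of domains.

\section{Quantitative estimates and proof strategy}\label{sec:quant}

\subsection{Functionals}

Define the planar self-energy, the rearrangement deficit, and the interaction
by
\begin{gather*}
 \Pc(f)=\frac12\iint\Gamma(x-y)f(x)f(y)\dd x\dd y,\qquad
 \D(f)=\Pc(f^*)-\Pc(f),\\
 \I(f,g)=\iint G(x,y)f(x)g(y)\dd x\dd y .
\end{gather*}
The initial components and their rearrangements belong to the classes
\[
 \mathscr R_i=\bigl\{f\in L^\infty(D):0\le f\le M\e_i^{-2},\
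 \|f\|_1=k_i,\ |\{f>0\}|\le\pi R^2\e_i^2\bigr\}.
\]
For $\mathbf f=(f_1,\dots,f_N)\in\prod_i\mathscr R_i$, put
\[
 d(\mathbf f)=\sum_i\D(f_i),\qquad S(\mathbf f)=\prod_i\Cs(f_i),\qquad
 \Lc(\mathbf f)=\sum_i\Pc(f_i^*)-\E\Bigl(\sum_is_if_i\Bigr).
\]
Along a solution we write $d(t)$ and $S(t)$, and $\Lc$ is constant. With the
kernels $Q_{ii}=\frac12h$ and $Q_{ij}=-\frac12s_is_jG$ for $i\ne j$, we have
\begin{equation}\label{split}
 \Lc=d+\U,\qquad
 \U(\mathbf f)=\sum_{i,j}\iint Q_{ij}(x,y)f_i(x)f_j(y)\dd x\dd y,
\end{equation}
and $W(b)=\sum_{i,j}k_ik_jQ_{ij}(b_i,b_j)$. We call $\U$ the position energy.

\subsection{The quantitative theorem}

Fix a nonempty open set $V$ with compact closure in $\Lambda_N(D)$, and put
\[
 W_\partial=\min_{\partial V}W,\qquad W_*=\min_{\overline V}W .
\]
Fix also an exponent $\beta$ such that
\begin{equation}\label{beta}
 0<\beta\le4,\qquad
 \beta<2\Bigl(\frac{\kappa_i}{\kappa_j}-1\Bigr)
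 \quad\text{whenever }\frac{\kappa_i}{\kappa_j}>1 .
\end{equation}

\begin{theorem}[Quantitative estimates]\label{thm:main}
Let $\gamma>0$. There are $c,C,\e_0>0$, depending only on $D$, $V$, the
circulations, $M$, $R$, $\sigma$, $\beta$, and $\gamma$, with the following
property. Assume \eqref{data}, \eqref{scale}, $\e<\e_0$, $a\in V$, and
\begin{equation}\label{depth}
 d(0)+W(a)\le W_\partial-\gamma .
\end{equation}
Then $S(t)\subset V$ for all $t\in\R$. For all $b\in S(t)$ and
$b^0\in S(0)$,
\begin{align}
 c\,d(t)+W(b)&\le d(0)+W(a)+C\e^{\min\{1,\beta\}},\label{mainA}\\
 d(t)+W(b)-W_*&\le C\bigl[d(0)+W(b^0)-W_*+\e^\beta\bigr].\label{mainB}
\end{align}
Moreover, $\A(\zeta_{i,t})^2\le Cd(t)$, and for $\lambda\ge C$ the mass of
$\zeta_{i,t}$ outside $B_{\lambda\e_i}(b_i)$ is at most $Cd(t)/\ln\lambda$.
\end{theorem}

\begin{remark}
For one vortex or an opposite-sign pair we may take $\beta=4$. Since
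$W(b^0)\le W(a)+C\e$, estimate \eqref{mainB} implies both quantitative
theorems of \cite{CW}. The exponent $4$ cannot be increased:
Theorem~\ref{thm:rate} with $n=2$ gives solutions with
$d(0)=W(b^0)-W_*=0$ and $\sup_td(t)\ge c\e^4$.
\end{remark}

\begin{remark}\label{rk:nonradial}
The minimum of $W$ need not be isolated, and $d(0)$ need not be small. By
Lemma~\ref{lem:shape} below, \eqref{data} alone bounds $d(0)$ by a constant
depending on $M$, $R$, and the circulations. In a deep enough well, therefore,
no hypothesis on the initial shapes is needed. Appendix~\ref{app} provides
such wells for every $N$.
\end{remark}

\subsection{Proof strategy}

\begin{enumerate}[label=Step~\arabic*.]
\item \emph{Cost of a tail.} Removing a small mass $m$ from the $i$th core to
a distance of order one costs $k_iL_im/2\pi$ in deficit, to leading order.
The exact constant matters.
\item \emph{Gain near another core.} The displaced mass still has density at
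most $M\e_i^{-2}$, so it cannot benefit from a core much thinner than its
own. Near the $j$th vortex it gains at most $k_j\min\{L_i,L_j\}m/2\pi$, up to
an error of order $m\ln(1/m)$. Condition \eqref{scale} says that the cost
exceeds the gain.
\item \emph{Cores.} By the mean value property, radial vortices have exactly
the position energy $W$. We expand $\U$ around radial vortices rather than
point masses, and this produces the error $\e^4$.
\item \emph{Continuation.} Optimal centers may jump in time, but only by
$O(\e)$. This is too little to leave the well.
\end{enumerate}

\section{Rearrangement and tail estimates}\label{sec:single}

This section concerns one class $\mathscr R_i$. We drop the index and write
$\mathscr R,k,\e,L$, with $\e$ small. For $f\in\mathscr R$ we have
\[
 \|f(\cdot+b)-f^*\|_1=2k-2\,\Omega_f(b),\qquad
 \Omega_f(b):=\int\min\{f(x+b),f^*(x)\}\dd x .
\]
The overlap $\Omega_f$ is continuous, compactly supported, and not
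identically zero. So $\Cs(f)$, its set of maximum points, is nonempty.

\begin{lemma}\label{lem:pot}
If $0\le v\le M\e^{-2}$ on $D$ and $\|v\|_1=m>0$, then for all $x\in D$,
\[
 \int G(x,y)v(y)\dd y\le\frac m{2\pi}\Bigl(L+\frac12\ln\frac1m+C\Bigr).
\]
The same bound holds with $\Gamma(x-y)$ in place of $G(x,y)$.
\end{lemma}

\begin{proof}
The integral against $\Gamma(x-\cdot)$ is largest when
$v=M\e^{-2}\mathbf 1_{B_\varrho(x)}$ with $\pi\varrho^2M\e^{-2}=m$. It then
equals $\frac m{2\pi}(\ln\frac1\varrho+\frac12)$. Now use \eqref{green}.
\end{proof}

We use the following case of the Yan--Yao inequality
\cite[Theorem~1.1]{YY}. If $0\le f\in L^1\cap L^\infty(\R^2)$ and $f^*$
vanishes outside $B_{R_*}(0)$, then
$\D(f)\ge cR_*^{-2}\|f\|_1\|f\|_\infty^{-1}\A(f)^2$, with an absolute
constant $c>0$. The next lemma is in \cite{CW}; we include its short proof.

\begin{lemma}\label{lem:shape}
Every $f\in\mathscr R$ satisfies $\A(f)^2\le C\D(f)$. If
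$\supp f\subset B_{R\e}(a)$, then $\Cs(f)\subset B_{2R\e}(a)$ and
$\D(f)\le C\A(f)$. The constants depend only on $k,M,R$.
\end{lemma}

\begin{proof}
The first claim is the Yan--Yao inequality with $R_*=R\e$. For the others,
let $b\in\Cs(f)$ and $g=f^*(\cdot-b)$. Since $\Omega_f(b)>0$, we have
$|b-a|<2R\e$, so $f$ and $g$ vanish outside $B_{3R\e}(b)$. Since
$\int(g-f)=0$,
\[
 4\pi\D(f)=\iint\ln\frac{6R\e}{|x-y|}\,(g-f)(x)\,(g+f)(y)\dd x\dd y
 \le C\|g-f\|_1 .
\]
The last step uses $0\le g+f\le2M\e^{-2}$.
\end{proof}

The tail estimates in \cite{CW,Me} assume a small deficit. We need them for
a bounded deficit, and with the exact constant in (iii).

\begin{lemma}\label{lem:conc}
Fix $K,r>0$. Let $f\in\mathscr R$ satisfy $\D(f)\le K$, and let
$b\in\Cs(f)$. For small $\e$, the following hold with constants independent
of $\e$, $f$, and $b$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle\int\ln_+\frac{|x-b|}{3R\e}\,f(x)\dd x\le C\D(f)$.
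\item There is $\lambda_*>0$ such that $B_{\lambda_*\e}(b)$ carries mass at
least $3k/4$. In particular, it meets every ball that carries mass more than
$k/4$.
\item The mass $m$ of $f$ outside $B_r(b)$ satisfies
\[
 m\le\frac{C\D(f)}L,\qquad \frac{kLm}{2\pi}\le\D(f)+Cm .
\]
\item For each integer $l\ge1$,
\[
 \int|x-b|^l\,|f(x)-f^*(x-b)|\dd x
 \le C_l\Bigl(\e^l\A(f)+\frac{\D(f)}L\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write
\[
 \ln\frac1{|z|}=\ln\frac1{2R\e}+\ln_+\frac{2R\e}{|z|}-\ln_+\frac{|z|}{2R\e}.
\]
The Riesz rearrangement inequality \cite[Theorem~3.7]{LL} applies to the
second kernel. The third vanishes on differences of points in the support of
$f^*$. Hence
\begin{equation}\label{pairs}
 \iint\ln_+\frac{|x-y|}{2R\e}\,f(x)f(y)\dd x\dd y\le4\pi\D(f).
\end{equation}

By \eqref{pairs}, some $x_0$ satisfies
$\int\ln_+\frac{|x_0-y|}{2R\e}f(y)\dd y\le4\pi K/k$. Thus
$B_{\lambda_0\e}(x_0)$ carries mass at least $k/2$, where
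$\lambda_0=2R\exp(8\pi K/k^2)$. We also have
$\Omega_f(z)\ge M^{-1}\e^2\int f(x+z)f^*(x)\dd x$. Averaging over
$z\in B_{(\lambda_0+R)\e}(x_0)$ gives
\[
 \int_{B_{R\e}(b)}f\ge\Omega_f(b)=\max\Omega_f
 \ge\frac{k^2}{2\pi M(\lambda_0+R)^2}.
\]
If $|y-b|\le R\e$ and $|x-b|\ge3R\e$, then $|x-y|\ge\frac23|x-b|$.
Restricting \eqref{pairs} to these pairs proves (i).

Chebyshev's inequality now gives (ii) and the first bound in (iii). It also
shows that $B_{r/2}(b)$ carries mass at least $k-C/L$. In \eqref{pairs}, keep
only the pairs with one point in $B_{r/2}(b)$ and the other outside $B_r(b)$,
in either order. This gives
\[
 4\pi\D(f)\ge2m\Bigl(k-\frac CL\Bigr)\ln\frac r{4R\e}\ge2m(kL-C),
\]
which completes (iii).

In (iv), the ball $B_{6R\e}(b)$ contributes at most $(6R\e)^l\A(f)$. Outside
it, $f^*(\cdot-b)=0$. For $6R\e\le s\le\diam D+1$ we have
$s^l\le C_lL^{-1}\ln\frac s{3R\e}$, as one sees by treating $s\le\sqrt\e$ and
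$s>\sqrt\e$ separately. So (i) controls the rest of the integral.
\end{proof}

\section{Position-energy estimates}\label{sec:position}

Choose $r>0$ so that, for every $b\in\overline V$, the balls $B_{4r}(b_i)$
are pairwise disjoint and contained in $D$. Fix $K>0$. Throughout this
section, $\e$ is small and
\begin{equation}\label{standing}
 \mathbf f\in\prod_i\mathscr R_i,\qquad d:=d(\mathbf f)\le K,\qquad
 b\in S(\mathbf f)\cap\overline V .
\end{equation}
Split each component into a core and a tail:
\[
 u_i=f_i\mathbf 1_{B_r(b_i)},\qquad v_i=f_i-u_i,\qquad m_i=\|v_i\|_1 .
\]
Put also $g_i=f_i^*(\cdot-b_i)$ and $q_i=u_i-g_i$. Then $q_i$ vanishes
outside $B_r(b_i)$ and $\int q_i=-m_i$. Lemma~\ref{lem:conc}(iii) gives
\begin{equation}\label{mi}
 m_i\le\frac{C\D(f_i)}{L_i}\le\frac{Cd}L .
\end{equation}

\subsection{The cores}

Let $\varphi_i(x)=2\sum_jk_jQ_{ij}(x,b_j)$, so that
$k_i\nabla\varphi_i(b_i)=\nabla_{b_i}W(b)$.

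\begin{lemma}\label{lem:core}
Under \eqref{standing},
\begin{equation}\label{core1}
 \Bigl|\U(\mathbf u)-W(b)-\sum_i\int\bigl(\varphi_i-\varphi_i(b_i)\bigr)q_i\Bigr|
 \le\frac{Cd}L .
\end{equation}
Consequently,
\begin{equation}\label{core2}
 |\U(\mathbf u)-W(b)|\le C\bigl(\e|\nabla W(b)|+\e^2\bigr)\sqrt d+\frac{Cd}L .
\end{equation}
\end{lemma}

\begin{proof}
On $B_{2r}(b_i)\times B_{2r}(b_j)$, the kernel $Q_{ij}$ is harmonic in each
variable and has uniformly bounded derivatives. Since each $g_j$ is radial
about $b_j$, the mean value property gives
\[
 \U(\mathbf u)=W(b)+\sum_i\int\varphi_iq_i
 +\sum_{i,j}\iint Q_{ij}(x,y)q_i(x)q_j(y)\dd x\dd y .
\]
Replacing $\varphi_i$ by $\varphi_i-\varphi_i(b_i)$ causes an error $O(m_i)$.
In the last sum, use
\[
 Q_{ij}(x,y)=Q_{ij}(x,b_j)+Q_{ij}(b_i,y)-Q_{ij}(b_i,b_j)
 +O\bigl(|x-b_i|\,|y-b_j|\bigr).
\]
The first three terms contribute $O(m_i+m_j)$. By Lemmas~\ref{lem:shape}
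and~\ref{lem:conc}(iv),
\begin{equation}\label{moments}
 \int|x-b_i|^l|q_i|\le C_l\bigl(\e^l\sqrt d+d/L\bigr)\qquad(l\ge1).
\end{equation}
So the fourth term contributes $O(\e^2d+d^2/L^2)=O(d/L)$. Together with
\eqref{mi}, this proves \eqref{core1}. Finally,
\[
 |\varphi_i(x)-\varphi_i(b_i)|\le C|\nabla W(b)|\,|x-b_i|+C|x-b_i|^2
 \quad\text{on }B_r(b_i),
\]
and \eqref{core2} follows from \eqref{moments}.
\end{proof}

\subsection{The tails and the same-sign interaction}

Let $\theta$ be the largest of $1-\sigma$ and the numbers
$(1+\beta/2)\kappa_j/\kappa_i$ with $\kappa_i/\kappa_j>1$. By \eqref{beta},
$\theta<1$. Note that $\theta$ does not depend on $K$.

\begin{lemma}\label{lem:tail}
Under \eqref{standing} and \eqref{scale},
\[
 \U(\mathbf f)\ge\U(\mathbf u)-\theta d-\frac{Cd}L-C\e^\beta .
\]
If no two circulations have the same sign, then
$\U(\mathbf f)\ge\U(\mathbf u)-Cd/L$.
\end{lemma}

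\begin{proof}
Each function $f_i(x)f_j(y)-u_i(x)u_j(y)$ is nonnegative, with integral at
most $k_jm_i+k_im_j$. By \eqref{green}, the terms of
$\U(\mathbf f)-\U(\mathbf u)$ with $i=j$ are at least $-Cm_i$, and those with
$s_i\ne s_j$ are nonnegative. In view of \eqref{mi}, this proves the last
assertion.

Write $j\sim i$ if $j\ne i$ and $s_j=s_i$. It remains to bound from above
\[
 \sum_i\sum_{j\sim i}\Bigl[\I(v_i,u_j)+\frac12\I(v_i,v_j)\Bigr].
\]
By \eqref{mi}, $m_jL_j\le C$. So Lemma~\ref{lem:pot} shows that the potential
of $v_j$ is uniformly bounded, and $\I(v_i,v_j)\le Cm_i$.

Let $v_{ij}=v_i\mathbf 1_{B_{2r}(b_j)}$ and $m_{ij}=\|v_{ij}\|_1$. The balls
are disjoint, so $\sum_{j\sim i}m_{ij}\le m_i$. The supports of $v_i-v_{ij}$
and $u_j$ are at distance at least $r$, so $\I(v_i-v_{ij},u_j)\le Cm_i$. We
claim that
\begin{equation}\label{claim}
 \I(v_{ij},u_j)\le\theta\,\frac{k_iL_im_{ij}}{2\pi}+Cm_{ij}+C\e^\beta .
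\end{equation}
We may assume $m_{ij}>0$.

\emph{Case 1: $L_j\le L_i$.} Lemma~\ref{lem:pot}, applied to $f_j\ge u_j$,
gives
\[
 \I(v_{ij},u_j)\le m_{ij}\Bigl(\frac{k_jL_j}{2\pi}+C\Bigr).
\]
By \eqref{scale}, $k_jL_j\le\theta k_iL_i$, and \eqref{claim} follows.

\emph{Case 2: $L_j>L_i$.} Now \eqref{scale} gives $k_j<k_i$, so
$(1+\beta/2)k_j\le\theta k_i$. This time we apply Lemma~\ref{lem:pot} to
$v_{ij}$, whose density is at most $M\e_i^{-2}$:
\[
 \I(v_{ij},u_j)\le\frac{k_jm_{ij}}{2\pi}
 \Bigl(L_i+\frac12\ln\frac1{m_{ij}}+C\Bigr).
\]
For every $m>0$ we have $m\ln(\e_i^\beta/m)\le\e_i^\beta$, that is,
$m\ln(1/m)\le\beta L_im+\e_i^\beta$. This gives \eqref{claim} again.

Sum \eqref{claim} over $j\sim i$ and apply Lemma~\ref{lem:conc}(iii). We
obtain
\[
 \sum_{j\sim i}\I(v_{ij},u_j)\le\theta\D(f_i)+Cm_i+C\e^\beta .
\]
Summing over $i$ and using \eqref{mi} completes the proof.
\end{proof}

\begin{proposition}[Conditional estimate]\label{prop:cond}
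Put $c_*=(1-\theta)/2$. Under \eqref{standing} and \eqref{scale},
\begin{equation}\label{lower}
 \Lc(\mathbf f)\ge W(b)+c_*d-C\bigl(\e^2|\nabla W(b)|^2+\e^\beta\bigr).
\end{equation}
If all tails $v_i$ vanish, then also
\begin{equation}\label{upper}
 \Lc(\mathbf f)\le W(b)+2d+C\bigl(\e^2|\nabla W(b)|^2+\e^4\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{core2} and Lemma~\ref{lem:tail} into \eqref{split}. For small
$\e$, the terms $Cd/L$ add up to at most $c_*d/2$. By Young's inequality,
\[
 C\bigl(\e|\nabla W(b)|+\e^2\bigr)\sqrt d
 \le\frac{c_*d}2+C'\bigl(\e^2|\nabla W(b)|^2+\e^4\bigr).
\]
Since $\beta\le4$, this proves \eqref{lower}. For \eqref{upper}, use
\eqref{core2} with $\mathbf u=\mathbf f$.
\end{proof}

\section{Global persistence}\label{sec:global}

\subsection{Continuation}

We may assume $W_*\le W_\partial-\gamma$, since otherwise \eqref{depth}
cannot hold. Put
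\[
 K=1+\frac{W_\partial-W_*}{c_*},\qquad
 V'=\{b\in\overline V:W(b)\le W_\partial-\gamma/4\}.
\]
Then $V'$ is a compact subset of $V$. Let $\lambda_*$ be the largest of the
constants in Lemma~\ref{lem:conc}(ii) for the $N$ classes. We take $\e_0$ so
small that
\begin{equation}\label{margin}
 4\sqrt N(\lambda_*+R)\,\e_0<\dist(V',\partial V).
\end{equation}
Inside $\prod_i\mathscr R_i$, define
\[
 \Oc=\{\mathbf f:d(\mathbf f)\le K,\ S(\mathbf f)\subset V\},\qquad
 \Oc'=\{\mathbf f:d(\mathbf f)\le K-1,\ S(\mathbf f)\subset V'\}.
\]

\begin{lemma}\label{lem:cont}
Assume \eqref{scale}, and let $\e$ be small.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mathbf f\in\Oc$ and $\Lc(\mathbf f)\le W_\partial-\gamma/2$, then
$\mathbf f\in\Oc'$.
\item There is $\delta>0$, depending on the core sizes, such that if
$\mathbf f'\in\Oc'$, $f_i^*=(f_i')^*$, and $\|f_i-f_i'\|_1<\delta$ for all
$i$, then $\mathbf f\in\Oc$.
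\item Let $\mathbf f(t)$, $t\in\R$, be an $L^1$-continuous path with each
$f_i(t)^*$ independent of $t$. If $\mathbf f(0)\in\Oc$ and
$\Lc(\mathbf f(t))\le W_\partial-\gamma/2$ for all $t$, then
$\mathbf f(t)\in\Oc'$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), estimate \eqref{lower} gives
$c_*d(\mathbf f)+W(b)\le W_\partial-\gamma/4$ for every $b\in S(\mathbf f)$.
This implies both conditions defining $\Oc'$.

For (ii), Lemma~\ref{lem:pot} and the boundedness of $D$ give
$|\Pc(f_i)-\Pc(f_i')|\le CL_i\|f_i-f_i'\|_1$. So $d(\mathbf f)\le K$ if
$\delta$ is small. Take also $\delta\le\min_ik_i/4$. If
$b_i'\in\Cs(f_i')$, then $f_i$ has mass at least $k_i/2$ in
$B_{\lambda_*\e_i}(b_i')$. By Lemma~\ref{lem:conc}(ii), every optimal center
of $f_i$ lies within $2\lambda_*\e_i$ of $b_i'$. Now \eqref{margin} gives
$S(\mathbf f)\subset V$.

For (iii), the path is uniformly continuous on each compact interval.
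Subdivide the interval finely, and apply (i) and (ii) alternately.
\end{proof}

\subsection{Proofs of the persistence theorems}

We need one property of $W$:
\begin{equation}\label{grad}
 |\nabla W(b)|^2\le C\bigl(W(b)-W_*\bigr)\qquad(b\in\overline V).
\end{equation}
For $b\in V'$ and a fixed small $\tau>0$, Taylor's formula gives
$W_*\le W(b-\tau\nabla W(b))\le W(b)-\frac\tau2|\nabla W(b)|^2$. For
$b\in\overline V\setminus V'$ we have $W(b)-W_*\ge3\gamma/4$, and $\nabla W$
is bounded. This proves \eqref{grad}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf f(t)=(\zeta_{1,t},\dots,\zeta_{N,t})$. By \eqref{depth},
$a\in V'$ and $d(0)\le K$. Lemma~\ref{lem:shape} and \eqref{margin} give
$S(0)\subset V$, so $\mathbf f(0)\in\Oc$. The kernels $Q_{ij}$ are uniformly
Lipschitz near $(a_i,a_j)$, so
\[
 \Lc(\mathbf f(t))=\Lc(\mathbf f(0))\le d(0)+W(a)+C\e\le W_\partial-\gamma/2 .
\]
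By Lemma~\ref{lem:cont}(iii), $\mathbf f(t)\in\Oc'$ for all $t$. Hence
\eqref{lower} holds at all times, and \eqref{mainA} follows.

At time zero, $\supp\zeta_{i,0}\subset B_{3R\e_i}(b_i^0)$, so the tails
vanish. Combining \eqref{lower} at time $t$, \eqref{upper} at time zero, and
\eqref{grad}, we get
\[
 c_*d(t)+(1-C\e^2)\bigl(W(b)-W_*\bigr)
 \le2d(0)+(1+C\e^2)\bigl(W(b^0)-W_*\bigr)+C\e^\beta .
\]
This is \eqref{mainB}. The last two assertions follow from
Lemmas~\ref{lem:shape} and~\ref{lem:conc}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qual}]
Let $V$ be a small ball about $a_*$ such that $a_*$ is the only minimum point
of $W$ on $\overline V$. Put $\gamma=(W_\partial-W_*)/2$, and fix any $\beta$
satisfying \eqref{beta}. By Lemma~\ref{lem:shape}, $d(0)\to0$, and also
$W(a)\to W_*$. So \eqref{depth} eventually holds. Then \eqref{mainA} shows
that $d(t)\to0$ and $W(b)\to W_*$, uniformly in $t\in\R$ and $b\in S(t)$.
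The conclusions follow from Lemma~\ref{lem:shape} and the compactness of
$\overline V$.
\end{proof}

\section{Stable steady flows}\label{sec:steady}

Let $\mathscr K_i$ be the set of rearrangements of $\rho_i$ on $D$, and let
$\overline{\mathscr K_i}$ be its weak closure in $L^2(D)$. By
\cite[Theorems~1, 4, and~6]{Bu87}, $\overline{\mathscr K_i}$ is convex and
weakly compact, and every continuous linear functional attains its maximum
over $\overline{\mathscr K_i}$ at an element of $\mathscr K_i$. The
functionals $\Pc$ and $\E$ are weakly continuous on bounded subsets of
$L^2(D)$, because their kernels are square integrable.

\begin{proof}[Proof of Theorem~\ref{thm:steady}]
Choose $V$, $\gamma$, and $\beta$ as in the preceding proof, and let
\[
 \ell=\inf\Bigl\{\Lc(\mathbf f):\mathbf f\in\Oc\cap\prod_i\mathscr K_i\Bigr\}.
\]
Testing with $f_i=\rho_i(\cdot-a_{*,i})$ gives $\ell\le W_*$. Let
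$\mathcal M$ be the set of sums $\sum_is_if_i$ over all minimizers. The core
sizes stay fixed in Steps 1--3.

\medskip\noindent\textbf{Step 1: minimizing sequences are precompact.}
Let $\mathbf f^\nu$ be a minimizing sequence. By Lemma~\ref{lem:cont}(i), we
may assume $\mathbf f^\nu\in\Oc'$. Choose $b^\nu\in S(\mathbf f^\nu)$. Along a
subsequence, $\mathbf f^\nu\rightharpoonup\mathbf f$ and $b^\nu\to b$. Put
$\bar\omega=\sum_is_if_i$ and $\psi=(-\Delta)^{-1}\bar\omega$.

Fix $i$, and let $v\in\mathscr K_i$ maximize $s_i\int\psi v$ over
$\overline{\mathscr K_i}$. For $0<\tau\le1/4$, choose
$w^\nu\in\mathscr K_i$ converging weakly to $w=(1-\tau)f_i+\tau v$. Let
$\tilde{\mathbf f}^\nu$ be $\mathbf f^\nu$ with its $i$th entry replaced by
$w^\nu$. If $\tau$ is small, then
\[
 \limsup_\nu d(\tilde{\mathbf f}^\nu)\le K-1+\Pc(f_i)-\Pc(w)<K .
\]
By Lemma~\ref{lem:conc}(ii) and weak convergence, $f_i$ has mass at least
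$3k_i/4$ in $B_{2\lambda_*\e_i}(b_i)$. So $w^\nu$ has mass more than $k_i/2$
there for large $\nu$. By the same lemma, its optimal centers lie within
$3\lambda_*\e_i$ of $b_i$. Now \eqref{margin} shows that
$\tilde{\mathbf f}^\nu\in\Oc$ for large $\nu$.

Thus $\Lc(\tilde{\mathbf f}^\nu)\ge\ell$. Passing to the limit gives
$\E(\bar\omega+\tau s_i(v-f_i))\le\E(\bar\omega)$, that is,
\[
 \tau s_i\int\psi\,(v-f_i)+\tau^2\E(v-f_i)\le0 .
\]
The first term is nonnegative by the choice of $v$, and $\E$ is positive
definite. Therefore $f_i=v\in\mathscr K_i$. Since
$\|f_i^\nu\|_2=\|f_i\|_2$, the convergence is strong in $L^2$, and by
boundedness also in $L^1$ and $L^p$. Lemma~\ref{lem:cont}(ii) gives
$\mathbf f\in\Oc$, so $\mathbf f$ is a minimizer. Hence $\mathcal M$ is
nonempty and compact.

\medskip\noindent\textbf{Step 2: steadiness.}
Let $\mathbf f$ be a minimizer. Step~1, applied to a constant sequence, shows
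that $f_i$ maximizes $s_i\int\psi v$ over $v\in\mathscr K_i$. Let $\Phi_\tau$
be the flow of $\nabla^\perp\chi$, where $\chi\in C_c^\infty(D)$. Then
$s_i\int(\psi\circ\Phi_\tau)f_i$ is maximal at $\tau=0$. Since $\psi\in C^1$,
we may differentiate and sum over $i$ to get
$\int\bar\omega\,\nabla^\perp\psi\cdot\nabla\chi=0$. So $\bar\omega$ is
steady.

\medskip\noindent\textbf{Step 3: stability.}
We use Burton's device \cite{Bu05} of transporting the steady state by the
perturbed flow. Let $\|\omega_0-\bar\omega\|_p<\delta\le1$, where
$\bar\omega=\sum_is_if_i$ and $\mathbf f$ is a minimizer. Let $X_t$ be the
flow of $\omega_t$, and put
\[
 f_i(t)=f_i\circ X_t^{-1},\qquad \tilde\omega_t=\sum_is_if_i(t).
\]
Then $\|\omega_t-\tilde\omega_t\|_p<\delta$ for all $t$. The energy is
Lipschitz on bounded subsets of $L^p(D)$, and $\E(\omega_t)$ is constant.
Hence $\Lc(\mathbf f(t))\le\ell+C'\delta$, where $C'$ may depend on the core
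sizes but not on $t$ or $\omega_0$. For small $\delta$,
Lemma~\ref{lem:cont}(iii) gives $\mathbf f(t)\in\Oc$ for all $t$. By Step~1,
$\sup_t\dist_{L^p}(\tilde\omega_t,\mathcal M)\to0$ as $\delta\to0$, uniformly
in $\omega_0$. This proves (ii).

\medskip\noindent\textbf{Step 4: shape and location.}
For a minimizer $\mathbf f$ and $b\in S(\mathbf f)$, estimates \eqref{lower}
and \eqref{grad}, together with $\ell\le W_*$, give
$d(\mathbf f)+W(b)-W_*\le C\e^\beta$. This implies (i).
\end{proof}

\section{The optimal rate for one vortex}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Translate so that $a_*=0$. Let $V$ be a small disk about $0$ on which
$H(b)-H(0)\ge c|b|^2$. By Theorem~\ref{thm:main}, $d:=\D(\omega_t)$ stays
bounded and $\Cs(\omega_t)\subset V$. Fix $t$ and $b\in\Cs(\omega_t)$.

\medskip\noindent\textbf{Step 1: the upper bound.}
In Lemma~\ref{lem:core} we now have $\varphi_1=\kappa h(\cdot,b)$. On
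$B_r(b)$,
\[
 |\nabla_xh(x,b)|\le|\nabla_xh(x,0)|+C|b|\le C\bigl(|x-b|^{n-1}+|b|\bigr).
\]
Hence $|\varphi_1(x)-\varphi_1(b)|\le C(|x-b|^n+|b|\,|x-b|)$. By
\eqref{core1}, \eqref{moments}, and the last assertion of
Lemma~\ref{lem:tail},
\[
 \Lc\ge\kappa^2H(b)+d-C\bigl(\e^n+\e|b|\bigr)\sqrt d-Cd/L .
\]
On the other hand, the mean value property gives $\Lc=\kappa^2H(0)$ at time
zero. Young's inequality therefore yields
\begin{equation}\label{sharp}
 \D(\omega_t)+|b|^2\le C\e^{2n}.
\end{equation}
With Lemma~\ref{lem:shape}, this proves \eqref{rateup}.

\medskip\noindent\textbf{Step 2: a harmonic moment.}
Write $h(x,0)=h(0,0)+Y(x)+O(|x|^{n+1})$, where $Y\ne0$ is a homogeneous
harmonic polynomial of degree $n$. Let $\widetilde Y$ be its homogeneous
harmonic conjugate. Then $\nabla^\perp Y=-\nabla\widetilde Y$, and
$|\nabla Y|$ is a positive multiple of $|x|^{n-1}$. Choose
$\xi\in C_c^\infty(D)$ equal to $\widetilde Y$ near $0$. Then
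$|\nabla^l\xi(x)|\le C|x|^{n-l}$ for $l=0,1,2$.

The weak form of \eqref{euler} gives, for a.e.\ $t$,
\begin{equation}\label{weak}
 \frac{\mathrm d}{\mathrm dt}\int\xi\omega_t=\mathcal B(\omega_t,\omega_t),
 \qquad \mathcal B(f,g):=\iint\Theta(x,y)f(x)g(y)\dd x\dd y,
\end{equation}
where
\[
 \Theta(x,y)=\frac12\bigl(\nabla\xi(x)-\nabla\xi(y)\bigr)
 \cdot\nabla^\perp\Gamma(x-y)-\nabla\xi(x)\cdot\nabla_x^\perp h(x,y).
\]
The maximum principle in $y$ shows that $\nabla_xh$ is bounded on
$\supp\xi\times D$. Consequently $|\Theta(x,y)|\le C(|x|+|y|)^{n-2}$.

Put $g=\omega_0^*(\cdot-b)$ and $q=\omega_t-g$. By \eqref{sharp}, $g$
vanishes outside $B_{C\e}(0)$. By \eqref{sharp} and
Lemma~\ref{lem:conc}(iv),
\[
 \int|x|^l|q|\le C\bigl(\e^l\A(\omega_t)+\e^{2n}\bigr)\qquad(0\le l\le n).
\]
Since $\int\xi g=\kappa\xi(b)=O(\e^{n^2})$ and $n\ge2$, we obtain
\begin{equation}\label{momentbound}
 \Bigl|\int\xi\omega_t\Bigr|\le C\e^{2n}.
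\end{equation}
Similarly, writing
$\mathcal B(\omega_t,\omega_t)-\mathcal B(g,g)
=\mathcal B(q,\omega_t)+\mathcal B(g,q)$, we obtain
\begin{equation}\label{Berr}
 |\mathcal B(\omega_t,\omega_t)-\mathcal B(g,g)|
 \le C\bigl(\e^{n-2}\A(\omega_t)+\e^{2n}\bigr).
\end{equation}

\medskip\noindent\textbf{Step 3: the lower bound.}
The part of $\mathcal B(g,g)$ involving $\Gamma$ equals
$\int g\,\nabla\xi\cdot\nabla^\perp(\Gamma*g)$. It vanishes, because $g$ and
$\Gamma*g$ are radial about $b$. On $\supp g$ we have
$\nabla_xh(x,b)=\nabla Y(x)+O(\e^n)$ and $\nabla\xi=O(\e^{n-1})$. Using the
mean value property in $y$, we find
\[
 \mathcal B(g,g)=-\kappa\int g\,\nabla\xi\cdot\nabla_x^\perp h(x,b)\dd x
 =\kappa\int g\,|\nabla Y|^2+O(\e^{2n-1})\ge c\,\e^{2n-2}.
\]
The last inequality holds because $g\le M\e^{-2}$, so half of the mass of $g$
lies outside a disk $B_{c\e}(0)$.

Integrate \eqref{weak} over $J$, and use \eqref{momentbound} and
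\eqref{Berr}. This gives
\[
 c|J|\e^{2n-2}\le C\e^{2n}+C|J|\e^{2n}+C\e^{n-2}\int_J\A(\omega_t)\dd t .
\]
If $\e$ is small and $|J|/\e^2$ is large, the first two terms on the right
can be absorbed. This proves \eqref{ratelow}.
\end{proof}

\section{Further discussion}\label{sec:discussion}

\subsection{Sharpness of the scale condition}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Write $\zeta=\zeta_{i,0}$. For $0\le m\le k_i/2$, let $w_m$ be the
restriction of $\zeta$ to a half-plane $\{x_1<t_m\}$, chosen so that
$\|w_m\|_1=m$. Then $\|w_m-w_{m'}\|_1=|m-m'|$. Put
$\varrho_0=4R\max\{\e_i,\e_j\}$, and fix a small $\varrho_1>0$ independent of
$\e$. For $\varrho_0\le\varrho\le\varrho_1$, let $w_{m,\varrho}$ be the
translate of $w_m$ by $a_j-a_i+\varrho e_1$. Its support lies in $D$ and is
disjoint from $\supp\omega_0$. Replacing $\zeta$ by
$\zeta-w_m+w_{m,\varrho}$ therefore rearranges both $\zeta$ and $\omega_0$.
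Let $F(m,\varrho)$ be the resulting change of energy.

The quantity $\Pc(w_m)$ is unchanged by translation. Since $s_is_j=1$,
\[
 F(m,\varrho)=\int w_{m,\varrho}\,(\Gamma*\zeta_{j,0})
 -\int w_m\,\bigl(\Gamma*(\zeta-w_m)\bigr)+F_1(m,\varrho).
\]
Here $F_1$ involves only $h$, and $G$ at separated points. Thus
$|F_1|+|\partial_\varrho F_1|\le Cm$.

In the first integral, all differences $x-y$ lie within $\varrho/2$ of
$\varrho e_1$. So this integral equals
$\frac{mk_j}{2\pi}\ln\frac1\varrho+O(m)$, and its $\varrho$-derivative is at
most $-mk_j/(9\pi\varrho)$. The second integral equals
$\frac1{2\pi}m(k_i-m)L_i+O(m)$. Indeed, the upper bound is
Lemma~\ref{lem:pot}, and the lower bound follows from $|x-y|\le2R\e_i$.
Therefore
\begin{equation}\label{F}
 F(m,\varrho)=\frac m{2\pi}
 \Bigl[k_j\ln\frac1\varrho-(k_i-m)L_i+O(1)\Bigr].
\end{equation}
Also $\partial_\varrho F<0$ for $m>0$, provided $\varrho_1$ is small.

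Taking $\varrho=\varrho_0$ gives
\[
 F(m,\varrho_0)\ge\frac m{2\pi}(\Delta+mL_i-C)\ge-\frac{C'}{L_i},
\]
which proves the first assertion. If $\Delta>C$, then
$F(m,\varrho_0)>0>F(m,\varrho_1)$ for $m>0$ and small $\e$. So $F(m,\cdot)$
has a unique zero $\varrho(m)$, which is continuous in $m>0$. By \eqref{F},
$\varrho(m)\le C\e_i^{k_i/(2k_j)}$. The path
$\zeta^m=\zeta-w_m+w_{m,\varrho(m)}$ has constant energy. It is continuous at
$m=0$ as well, since $\|\zeta^m-\zeta\|_1=2m$.
\end{proof}

\subsection{What remains open}

We do not decide whether Theorem~\ref{thm:qual} holds without \eqref{scale}.
In particular, two same-sign vortices with a common core size, or with equal
circulations, are not covered. Theorem~\ref{thm:barrier} is not an
instability theorem, since its paths are not Euler trajectories. For a common
core size and unequal circulations, it shows that persistence cannot follow
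from energy conservation, equimeasurability, and continuity in time alone.
For equal circulations and a common core size, it shows that any energy
barrier has height $O(1/L)$. Settling these cases appears to require control,
for all time, of the transport of filaments between the cores.

\appendix

\section{Domains with deep wells}\label{app}

Dumbbell domains are a standard source of critical points of $W$; see
\cite{EGP,DKM}. We record the version that we need. Some restriction on $D$
is unavoidable: if $D$ is convex, $N\ge2$, and all circulations are positive,
then $W$ has no critical point \cite{GT}.

Let $B_i=B_1(3ie_1)$ for $1\le i\le N$. Let $D_\delta$ be a smooth simply
connected domain such that
\[
 \bigcup_iB_i\subset D_\delta\subset
 \bigcup_iB_i\cup\{3<x_1<3N,\ |x_2|<\delta\}.
\]

\begin{proposition}
For any nonzero circulations, the Kirchhoff--Routh function $W_\delta$ of
$D_\delta$ converges in $C^2_{\rm loc}(\prod_iB_i)$, as $\delta\to0$, to
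\[
 W_0(b)=-\frac1{4\pi}\sum_i\kappa_i^2\ln\bigl(1-|b_i-3ie_1|^2\bigr).
\]
\end{proposition}

\begin{proof}
On $B_i\times B_j$, put $U_{ij}=G_{D_\delta}$ if $i\ne j$, and put
$U_{ii}=G_{D_\delta}-G_{B_i}$. These functions are harmonic in each variable.
Let $y$ range over a compact subset of $B_j$. By \eqref{green},
$U_{ij}(\cdot,y)$ is bounded on $\partial B_i$, uniformly in $\delta$. It
vanishes on $\partial B_i$ outside arcs of total length $O(\delta)$.
Poisson's formula gives $U_{ij}=O(\delta)$ on compact subsets of
$B_i\times B_j$. By harmonicity, the same holds for all derivatives. Finally,
the Robin function of the unit disk is $-\frac1{4\pi}\ln(1-|z|^2)$.
\end{proof}

The function $W_0$ has a nondegenerate minimum point. Hence so does
$W_\delta$ for small $\delta$, and Theorems~\ref{thm:qual}
and~\ref{thm:steady} apply in $D_\delta$. Moreover, $W_0$ tends to $+\infty$
at the boundary of $\prod_iB_i$. Given $M$ and $R$, take $V=\{W_0<A\}$ with
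$A$ large, and then take $\delta$ small. Then \eqref{depth} holds for all
data \eqref{data} with $|a_i-3ie_1|\le1/2$, whatever their shapes. This is
the situation described in Remark~\ref{rk:nonradial}.

\end{document}
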